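\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal but never K\"ahler--Einstein]{Simply connected minimal surfaces of general type not diffeomorphic to any K\"ahler--Einstein surface}
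\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit two simply connected minimal surfaces of general type such that every complex structure on the underlying smooth manifold contains a $(-2)$-curve. These manifolds therefore carry no K\"ahler--Einstein metric, and their Yamabe invariant is not attained.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the theorem of Aubin and Yau (\cite{Aub}, \cite{Yau}), a minimal surface of general type has a K\"ahler--Einstein metric exactly when its canonical bundle is ample, that is, when it contains no $(-2)$-curve. If the complex structure is allowed to vary, one is led to the following.

\begin{problem*}
Is every simply connected minimal surface of general type diffeomorphic to a surface with ample canonical bundle?
\end{problem*}

Here a {\em $(-2)$-curve} is a smooth rational curve of self-intersection $-2$. Burns and Wahl \cite{BW} showed that such a curve can always be removed to first order. Catanese \cite{Ca89} found weighted hypersurfaces for which no small deformation removes it. This does not decide the Problem, since a smooth $4$-manifold can carry several deformation classes of complex structures (Manetti \cite{Man}, and Catanese and Wajnryb \cite{CW} in the simply connected case). We know of no earlier answer, and we show here that the answer is negative.

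The Problem also has a Riemannian formulation. Recall that the {\em Yamabe invariant} $Y(M)$ of a closed manifold $M$ is the supremum of the Yamabe constants of its conformal classes. LeBrun (\cite{LeB96}, \cite{LeB99}) proved:

\begin{theorem*}
Let $M$ be the smooth manifold underlying a minimal surface $S$ of general type. Then
\[
\inf_g\int_M s_g^2\,d\mu_g=32\pi^2K_S^2,\qquad Y(M)=-4\pi\sqrt{2K_S^2}.
\]
\end{theorem*}

Both values are attained by the K\"ahler--Einstein metric when $K_S$ is ample. On a non-minimal surface of general type the infimum is never attained \cite{LeB96}. What remains is the following.

\begin{question*}
Is the Yamabe invariant of a simply connected minimal surface of general type always attained?
\end{question*}

For $n\in\{4,5\}$ let $S_n$ be the minimal resolution of the surface
\[
\{z^3-y^n+x_0^{6n}+x_1^{6n}=0\}\subset\PP(1,1,6,2n),
\]
and let $M_n$ be the underlying smooth manifold. The $S_n$ are simply connected minimal surfaces of general type, with $(K^2,p_g)=(32,13)$ and $(72,24)$ respectively. Our first result determines all complex structures on $M_n$.

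\begin{theorem*}
A complex surface is diffeomorphic to $M_n$ if and only if it is the minimal resolution of a hypersurface of degree $6n$
\[
\{z^3-y^n+G=0\}\subset\PP(1,1,6,2n),\qquad G\in(x_0,x_1),
\]
whose singularities are rational double points. Each of these surfaces contains a $(-2)$-curve and has a non-reduced Kuranishi space.
\end{theorem*}

The second result follows from the first and answers the Question.

\begin{theorem*}
The manifolds $M_4$ and $M_5$ carry no K\"ahler--Einstein metric, and their Yamabe invariant is not attained. Each of them is homeomorphic to a surface with ample canonical bundle.
\end{theorem*}

Kotschick \cite{Kot} gave homeomorphic pairs of surfaces of which one is K\"ahler--Einstein and the other has no Einstein metric. In those pairs the second surface is not minimal. Our conclusion concerns minimal surfaces, but it is weaker: we do not decide whether $M_n$ has a non-K\"ahler Einstein metric. Nor do we obtain infinitely many examples (see Remark \ref{seven}).

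Seiberg--Witten theory makes the divisibility of the canonical class an invariant of the smooth manifold. Our task is therefore to classify the surfaces having the same $K^2$, $\chi$ and divisibility as $S_n$. We do this through the map given by half the canonical class, a method of Horikawa \cite{Hor} and Konno \cite{Ko95}.

We do not claim that the surfaces $S_n$ themselves are new. They lie in the ranges studied by Ashikaga and Konno \cite{AK} and by Konno \cite{Ko95}, and non-reduced Kuranishi spaces of this kind appear in \cite{Ca89} and \cite{Ko00}. Konno's classification assumes that the canonical map is birational, which we cannot assume for an unknown complex structure. The essential point here is that divisibility by $4$, respectively $6$, rules out all competing double and triple covers.

Section \ref{sec:criterion} fixes the numerical setting and gives a criterion which produces a $(-2)$-curve. Section \ref{sec:map} verifies its hypothesis by means of the semicanonical map. In Section \ref{sec:examples} we construct the examples and compute their invariants. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:metrics}.

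\section{A criterion for the existence of a \texorpdfstring{$(-2)$}{(-2)}-curve}\label{sec:criterion}

We use freely the standard theory of compact complex surfaces, for which we refer to \cite{BHPV}. The following result (\cite{Wit}, \cite{FM}) links it to the smooth structure.

\begin{theorem}\label{SW}
Let $u\colon S'\to S$ be an orientation preserving diffeomorphism between minimal surfaces of general type with $p_g>0$. Then $u^*c_1(S)=\pm c_1(S')$.
\end{theorem}

Except in Remark \ref{seven}, we always have
\[
n\in\{4,5\},\qquad m:=n-2.
\]

\begin{definition}
A {\em surface of type $n$} is a simply connected minimal surface $S$ of general type such that
\[
K_S^2=8m^2,\qquad \chi(\oo_S)=2m^2+m+4,
\]
and $c_1(S)$ is divisible by $2m$ in $H^2(S,\ZZ)$.
\end{definition}

Thus $p_g=13$ for $n=4$ and $p_g=24$ for $n=5$. Since $S$ is simply connected, $\Pic(S)=H^2(S,\ZZ)\cap H^{1,1}(S)$, and this group is torsion free. Hence there is a unique divisor class $L$ with
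\[
K_S\sim 2mL,\qquad L^2=2.
\]
It is nef and big. The irreducible curves orthogonal to $L$ are the $(-2)$-curves, and their intersection matrix is negative definite.

\begin{lemma}\label{criterion}
Let $S$ be a surface of type $n$, and let $F$ be a member of a linear pencil without fixed components. Assume that
\begin{enumerate}
\item $L\cdot F=1$;
\item $|k(L-2F)|\neq\emptyset$ for some $k\geq1$.
\end{enumerate}
Then the pencil defines a fibration $f\colon S\to\PP^1$ of genus $m+1$, and $L\sim\Sigma+2F$, where $\Sigma$ is a $(-2)$-curve and a section of $f$.
\end{lemma}

\begin{proof}
The index theorem gives $0\leq 2F^2\leq(L\cdot F)^2=1$. So $F^2=0$, and the pencil has no base points.

Let $Z=\sum k_iZ_i\in|k(L-2F)|$, with the $Z_i$ distinct and irreducible. As $L\cdot Z=0$, every $Z_i$ is a $(-2)$-curve. From
\[
-2k\,F\cdot Z_i=Z\cdot Z_i\geq -2k_i
\]
we get $k_i\geq k\,F\cdot Z_i$, and therefore
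\[
k=F\cdot Z\geq k\sum(F\cdot Z_i)^2.
\]
Hence exactly one component $\Sigma$ has non-zero intersection with $F$. It satisfies $F\cdot\Sigma=1$, and its coefficient is $k$.

Put $Z'=Z-k\Sigma$. Then $Z\cdot Z'=0$, since $Z'$ is orthogonal to $L$ and $F$. Also $Z'\cdot\Sigma=0$, since $Z\cdot\Sigma=-2k$. So $(Z')^2=0$, whence $Z'=0$ and $L-2F\sim\Sigma$. The fibres are connected because there is a section, and their genus is given by $K_S\cdot F=2m$.
\end{proof}

\section{The semicanonical map}\label{sec:map}

In this section we show that Lemma \ref{criterion} always applies.

\begin{proposition}\label{pencil}
Every surface $S$ of type $n$ has a pencil as in Lemma \ref{criterion}. Moreover $h^0(2L)=5$ if $n=4$, and $|3L|$ has no base points if $n=5$.
\end{proposition}

Put $h=h^0(mL)$. By Serre duality $h^2(mL)=h$, so Riemann--Roch gives $2h\geq\chi(\oo_S)-m^2=m^2+m+4$. For $m=2,3$ this reads
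\begin{equation}\label{h}
h\geq 3m-1.
\end{equation}
Write $|mL|=|N|+Z$, where $Z$ is the fixed part. Let $\varphi$ be the associated rational map, and let $W\subset\PP^{h-1}$ be its image. If $W$ is a surface, of degree $d$, then $d\geq h-2$. Since $N$ and $L$ are nef, we then have
\begin{equation}\label{degree}
(3m-3)\deg\varphi\leq d\deg\varphi\leq N^2\leq mL\cdot N\leq 2m^2.
\end{equation}
So $\deg\varphi\leq2$ for $n=4$, and $\deg\varphi\leq3$ for $n=5$. We treat these degrees in turn.

\begin{lemma}\label{one}
The map $\varphi$ is not birational onto its image.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\tilde S\to S$ resolve the base points of $|N|$, and let $C\subset\tilde S$ be the preimage of a general hyperplane section of $W$. This is a smooth irreducible curve with $C^2=d$, and
\[
2g(C)-2\geq d+K_S\cdot N\geq d+2N^2\geq3d.
\]
On the other hand, $C$ is birational to a non-degenerate curve of degree $d$ in $\PP^{h-2}$. Castelnuovo's bound and (\ref{h}) give
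\[
\frac{g(C)}{d}\leq\frac1d\sum_{j\geq1}\max\{0,\;d-1-j(3m-4)\}.
\]
The right hand side is non-decreasing in $d$. At $d=2m^2$ it equals $9/8$ for $m=2$ and $7/6$ for $m=3$. This contradicts $g(C)>3d/2$.
\end{proof}

\begin{lemma}\label{two}
The map $\varphi$ does not have degree $2$ onto a surface.
\end{lemma}

\begin{proof}
Suppose that it does. The covering involution $\iota$ is biregular, because $S$ is minimal. A non-degenerate surface in $\PP^r$ of degree less than $2r-2$ is birationally ruled \cite[\S1]{Bea}. Here $d\leq m^2<2h-4$ and $q(S)=0$, so $S/\iota$ is rational.

The fixed locus of $\iota$ consists of a smooth curve $R$ and $\nu$ isolated points. The holomorphic Lefschetz formula gives
\begin{equation}\label{lefschetz}
4(1-p_g)=\nu-K_S\cdot R.
\end{equation}
In particular $R\neq\emptyset$.

By the uniqueness of $L$ we have $\iota^*L\sim L$, so $\iota$ lifts to an involution of $\oo_S(L)$. The induced action on $\oo_S(2mL)$ is trivial on the fibre over every fixed point. It differs from the natural action on $\omega_S$ by a global sign. But the natural action is $-1$ over $R$ and $+1$ over the isolated fixed points. Hence $\nu=0$.

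For $n=5$, equation (\ref{lefschetz}) now says $6L\cdot R=92$, which is absurd. So $n=4$ and $L\cdot R=12$.

Let $\pi\colon S\to Y=S/\iota$ be the quotient map and $B$ its branch curve. The surface $Y$ is smooth and rational, so $\pi^*$ is injective on $\Pic(Y)$. A linearized line bundle descends to $Y$ if $\iota$ acts trivially on its fibres over $R$. Thus $2L\sim\pi^*A$, where $A$ is nef and $A^2=4$. From $K_S\sim\pi^*K_Y+R$ we obtain
\[
K_Y\cdot A=-4,\qquad B\sim4A-2K_Y.
\]
Write $R=R_++R_-$, according to the sign by which $\iota$ acts on the fibres of $\oo_S(L)$, and correspondingly $B=B_++B_-$. Then $L+R_-$ descends to $Y$. Using the opposite lift of $\iota$, so does $L+R_+$. Since $2(L+R_\pm)\sim\pi^*(A+B_\pm)$, we conclude that
\begin{equation}\label{even}
A+B_+,\ A+B_-\in2\Pic(Y),\qquad B_+\cdot B_-=0.
\end{equation}

Contract $(-1)$-curves orthogonal to $A$ for as long as possible. We get $\epsilon\colon Y\to Y'$ with $A\sim\epsilon^*A'$. By Riemann--Roch there is a divisor $E\in|K_{Y'}+A'|$, and $A'\cdot E=0$. If $E\neq0$, then $E^2<0$ by the index theorem, so some component $C$ of $E$ has $K_{Y'}\cdot C=E\cdot C<0$. This $C$ would be a $(-1)$-curve orthogonal to $A'$. Hence $A'\sim-K_{Y'}$.

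Let $E_i$ be the total transforms on $Y$ of the exceptional curves of $\epsilon$. Write
\[
B_\pm=\epsilon^*B'_\pm-\sum k_i^\pm E_i,\qquad B'_\pm=\epsilon_*B_\pm\geq0.
\]
The integers $k_i^\pm=B_\pm\cdot E_i$ are even by (\ref{even}), and $k_i^++k_i^-=B\cdot E_i=2$. So $k_i^+k_i^-\leq0$, and
\[
B'_+\cdot B'_-=\sum k_i^+k_i^-\leq0.
\]
However, $B'_++B'_-\sim6A'$ is nef and big, hence numerically connected. So one of $B'_\pm$ is zero. By (\ref{even}), $K_{Y'}\sim2D$ for some divisor $D$. Then $D^2=1$, and $D^2+K_{Y'}\cdot D=3$ is odd, which is impossible.
\end{proof}

\begin{lemma}\label{three}
If $\varphi$ has degree $3$ onto a surface, then $n=5$, the system $|3L|$ has no base points, and $W$ is the cone over a rational normal sextic.
\end{lemma}

\begin{proof}
We have $m=3$, with equality throughout (\ref{degree}). So $d=6$, $h=8$, and $|N|$ has no base points. Moreover $N\cdot Z=L\cdot Z=0$, whence $Z^2=0$ and $Z=0$. Being of minimal degree, $W\subset\PP^7$ is a rational normal scroll of type $(a,6-a)$, with $0\leq a\leq3$. We must show that $a=0$.

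Assume that $a\geq1$. Then $W$ is the Hirzebruch surface with a section $\Delta$ of square $2a-6$. If $\Gamma$ is a ruling and $H$ the hyperplane class, then
\[
H\sim\Delta+(6-a)\Gamma,\qquad 2H-K_W\sim2D,\qquad D:=2\Delta+(10-2a)\Gamma.
\]
As $K_S\sim2\varphi^*H$, the Stein factorization of $\varphi$ gives a finite map $\psi\colon X\to W$, where $X$ is the canonical model of $S$. This map is flat of degree $3$.

Put $\mathcal A=\psi_*\oo_X$. Duality gives $\mathcal A^\vee\cong\mathcal A(2D)$. The trace splits off $\oo_W$ from $\mathcal A$, so $\oo_W(-2D)$ is a direct summand too. By the Krull--Schmidt theorem, $\mathcal A=\oo_W\oplus\oo_W(-D')\oplus\oo_W(-2D)$, and duality forces $D'\sim D$. Multiplication induces a map
\[
\oo_W(-D)^{\otimes2}\to\mathcal A\to\oo_W(-2D).
\]
This is a constant. It is not zero, since a cubic field extension has no quadratic subextension. Therefore $X$ is a hypersurface
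\begin{equation}\label{cubic}
w^3+a_1w^2+a_2w+a_3=0,\qquad a_i\in H^0(W,iD),
\end{equation}
in the total space of $\oo_W(D)$.

The hypersurfaces (\ref{cubic}) with at most rational double points are parametrized by a Zariski open subset of a vector space. By simultaneous resolution, their minimal resolutions are all deformation equivalent to $S$. So all of them have canonical class divisible by $6$. We now construct one for which this fails.

Put $\ell=\Delta$ if $a=1$, and $\ell=\Gamma$ if $a\geq2$. In both cases $H\cdot\ell=1$. The classes $D$ and $3D-\ell$ have non-negative degree on $\Delta$ and on $\Gamma$, so they have no base points. Let $t$ be an equation of $\ell$, and consider
\[
X'=\{w^3+a_2w+tb=0\},
\]
with $a_2\in H^0(2D)$ and $b\in H^0(3D-\ell)$ general. By Bertini's theorem, $X'$ is smooth away from the curve $\ell'=\{w=t=0\}$. It is smooth along $\ell'$ as well, because $a_2$ and $b$ have no common zero on $\ell$. Its canonical class is the pull-back of $K_W+2D\sim2H$. Hence $K_{X'}\cdot\ell'=2$, a contradiction.
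\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil}]
Suppose first that $W$ is a curve. Since $q(S)=0$, we have $N\sim cF$, where $F$ moves in a linear pencil without fixed components and $c\geq h-1$. As $L\cdot F\geq1$,
\[
3m-2\leq h-1\leq c\,L\cdot F\leq2m.
\]
So $m=2$, $h=5$, $c=4$ and $L\cdot F=1$. The fixed part $Z$ belongs to $|2(L-2F)|$.

Suppose now that $W$ is a surface. By Lemmas \ref{one} and \ref{two}, we are in the situation of Lemma \ref{three}. Let $F$ be the strict transform of a general line of the cone $W$. It maps onto that line with degree $3$, so $3L\cdot F=3$. A hyperplane through the vertex cuts out six lines, so $|3L-6F|\neq\emptyset$.
\end{proof}

\section{Two families of weighted hypersurfaces}\label{sec:examples}

Give the variables $x_0,x_1,y,z$ the weights $1,1,6,2n$.

\begin{definition}
A hypersurface $X\subset\PP(1,1,6,2n)$ of degree $6n$ is {\em admissible} if it has an equation $z^3-y^n+G=0$, with $G$ in the ideal $(x_0,x_1)$, and its singularities are rational double points.
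\end{definition}

A hypersurface with such an equation meets the singular line $\{x_0=x_1=0\}$ of the ambient space only at $(0:0:1:1)$. The affine cone is smooth over this point. The stabilizer in $\CC^*$ is $\{\pm1\}$, and it acts on the transversal coordinates by $(x_0,x_1)\mapsto(-x_0,-x_1)$. So the point is a node.

For $G=x_0^{6n}+x_1^{6n}$ there is no other singularity. This hypersurface is therefore admissible, and $S_n$ is its minimal resolution.

\begin{proposition}\label{examples}
The minimal resolutions of the admissible hypersurfaces are surfaces of type $n$. All of them are deformation equivalent to $S_n$.
\end{proposition}

\begin{proof}
The admissible equations form a Zariski open subset of an affine space. So the second assertion follows from simultaneous resolution, and it suffices to prove the first for $S_n\to X$.

By adjunction $\omega_X=\oo_X(4m)$, which is ample. Hence $S_n$ is minimal of general type. The sheaf $\oo_X(2)$ is invertible, and its pull-back $L$ satisfies
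\[
K_{S_n}\sim2mL,\qquad L^2=\frac{4\cdot6n}{6\cdot2n}=2.
\]
Counting the monomials of degree $4m$ gives
\begin{equation}\label{count}
p_g=\sum_{\substack{j\in\langle3,n\rangle\\ j\leq2m}}(4m-2j+1)=
\begin{cases}9+3+1=13&\text{if } n=4,\\ 13+7+3+1=24&\text{if } n=5,\end{cases}
\end{equation}
where $\langle3,n\rangle$ is the semigroup generated by $3$ and $n$.

The map $(x_0:x_1)$ lifts to a fibration $S_n\to\PP^1$, and the exceptional curve is a section. So the fundamental group of a smooth fibre surjects onto $\pi_1(S_n)$. The fibre over a zero of $x_0^{6n}+x_1^{6n}$ is the affine curve $z^3=y^n$ completed by one point, which is homeomorphic to a sphere. A neighbourhood of this fibre retracts onto it and contains smooth fibres. Hence $S_n$ is simply connected, and $\chi(\oo_{S_n})=p_g+1=2m^2+m+4$.
\end{proof}

\section{The complex structures on \texorpdfstring{$M_n$}{Mn}}\label{sec:main}

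We can now prove the first of our two theorems.

\begin{theorem}\label{main}
For a compact complex surface $S$ the following are equivalent:
\begin{enumerate}
\item $S$ is diffeomorphic to $M_n$;
\item $S$ is of type $n$;
\item $S$ is the minimal resolution of an admissible hypersurface in $\PP(1,1,6,2n)$.
\end{enumerate}
In particular, every complex structure on $M_n$ contains a $(-2)$-curve.
\end{theorem}

\begin{proof}
Assume (1). The Euler number and the signature of $S_n$ are
\[
(e,\tau)=(136,-80)\ \text{ for } n=4,\qquad (e,\tau)=(228,-128)\ \text{ for } n=5.
\]
The intersection form is even, so $S$ is minimal. We have $K_S^2=2e\pm3\tau$, according to whether the diffeomorphism preserves or reverses the orientation. In both cases $K_S^2>9$, so $S$ is of general type. Since $2e-3\tau>3e$, the Bogomolov--Miyaoka--Yau inequality excludes the second case. Now (2) follows from Theorem \ref{SW}.

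Proposition \ref{examples} shows that (3) implies (1). That (2) implies (3) is Proposition \ref{ring} below.
\end{proof}

Let $S$ be of type $n$, with $f$, $F$ and $\Sigma$ as given by Proposition \ref{pencil} and Lemma \ref{criterion}. Take $F$ general, and put $P=\Sigma\cap F$. Then $F$ has genus $g=m+1$, and $K_F\sim(2g-2)P$.

\begin{lemma}\label{semigroup}
The Weierstrass semigroup $\Lambda$ of $(F,P)$ is $\langle3,n\rangle$.
\end{lemma}

\begin{proof}
Since $K_F\sim(2g-2)P$, we have $j\in\Lambda$ if and only if $2g-1-j\notin\Lambda$.

Let $n=5$. Then $|3P|$ has no base points, by Proposition \ref{pencil}, so $3\in\Lambda$. As $7\notin\Lambda$, the four gaps are $1,2,4,7$.

Let $n=4$. It is enough to show that $h^0(F,2P)=1$. Let $F_0$ be an arbitrary fibre, and let $p=\Sigma\cap F_0$, which is a smooth point of $F_0$. We have $h^0(\oo_{F_0})=1$ and $h^0(\oo_{F_0}(4p))=h^0(\omega_{F_0})=3$. If a section $s$ of $\oo_{F_0}(p)$ had a pole at $p$, then $1,s,\dots,s^4$ would be independent sections of $\oo_{F_0}(4p)$. Hence $h^0(\oo_{F_0}(p))=1$, and $h^0(\oo_{F_0}(2p))\leq2$.

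Suppose that $h^0(F,2P)=2$. By semicontinuity, $h^0(\oo_{F_0}(2p))=2$ for every fibre. By base change, restriction to $\Sigma$ then gives an exact sequence
\[
0\to\oo_{\PP^1}\to f_*\oo_S(2\Sigma)\to\oo_{\PP^1}(-4)\to0.
\]
Twisting by $\oo_{\PP^1}(4)$ yields $h^0(2L)=6$, contrary to Proposition \ref{pencil}.
\end{proof}

\begin{proposition}\label{ring}
The canonical model of a surface of type $n$ is an admissible hypersurface.
\end{proposition}

\begin{proof}
Put $D_k=kF+\lfloor k/2\rfloor\Sigma$, and consider the graded domains
\[
\mathcal R=\bigoplus_{k\geq0}H^0(S,D_k),\qquad
\mathcal T=\bigoplus_{k\geq0}H^0(F,\lfloor k/2\rfloor P).
\]
Since $D_{4mk}\sim kK_S$, the canonical model is $\Proj\mathcal R$. Choose $x_0,x_1\in\mathcal R_1$ spanning the pencil, with $F=\{x_0=0\}$.

The kernel of the restriction $\mathcal R_k\to\mathcal T_k$ is $x_0\mathcal R_{k-1}$. Indeed, for $k$ odd we have $D_k-F=D_{k-1}$. For $k$ even we have $D_k-F=D_{k-1}+\Sigma$, and this divisor has degree $-1$ on $\Sigma$. Using Lemma \ref{semigroup}, we deduce
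\[
p_g=\dim\mathcal R_{4m}\leq\sum_{k=0}^{4m}\dim\mathcal T_k
=\sum_{\substack{j\in\langle3,n\rangle\\ j\leq2m}}(4m-2j+1).
\]
By (\ref{count}) this is an equality. So $\mathcal R_k\to\mathcal T_k$ is onto for all $k\leq4m$.

The quotient $\mathcal T/x_1\mathcal T$ is the semigroup algebra of $\langle3,n\rangle$ with doubled degrees, namely
\[
\CC[y,z]/(z^3-y^n),\qquad\deg y=6,\quad\deg z=2n.
\]
Hence $\mathcal T$ is generated in degrees at most $2n\leq4m$, and $\mathcal R/x_0\mathcal R=\mathcal T$. Since $x_0,x_1$ is a regular sequence in $\mathcal R$, the generators $y,z$ and their relation lift to $\mathcal R$. Thus
\[
\mathcal R=\CC[x_0,x_1,y,z]/(z^3-y^n+G),\qquad G\in(x_0,x_1).
\]
The singularities of a canonical model are rational double points, so $\Proj\mathcal R$ is admissible.
\end{proof}

As in \cite{BW} and \cite{Ca89}, a $(-2)$-curve which cannot be removed forces obstructions.

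\begin{corollary}\label{nonreduced}
For every complex surface $S$ diffeomorphic to $M_n$, the Kuranishi space $\Def(S)$ is not reduced.
\end{corollary}

\begin{proof}
Let $\{S_t\}$ be the Kuranishi family restricted to $U=\Def(S)_{\mathrm{red}}$. The line bundle $L$ extends to this family, since a multiple of it does. By the description of $\mathcal R_2$, on each $S_t$ the system $|L|$ has dimension $2$, and its base locus is a $(-2)$-curve $\Sigma_t$. So the sections of $L$ extend, and for small $t$ the curve $\Sigma_t$ lies in a tubular neighbourhood of $\Sigma$. Hence $[\Sigma_t]=\pm[\Sigma]$, and $[\Sigma]$ stays of type $(1,1)$. As $U$ is reduced, $\oo_S(\Sigma)$ extends over $U$. Therefore $\theta\cup c_1(\Sigma)=0$ in $H^2(\oo_S)$ for every $\theta$ in the Zariski tangent space of $U$.

On $H^1(\Theta_S)$, the map $\theta\mapsto\theta\cup c_1(\Sigma)$ is, up to a non-zero constant, the composition
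\[
H^1(\Theta_S)\to H^1(\oo_\Sigma(\Sigma))\to H^2(\oo_S).
\]
The middle space has dimension $1$, and the first map is onto by \cite[\S1]{BW}. The second map is dual to the restriction $H^0(\omega_S)\to H^0(\omega_S|_\Sigma)$. This is non-zero, as shown by the section $z$ for $n=4$ and by $y^2$ for $n=5$. So the tangent space of $U$ is a proper subspace of $H^1(\Theta_S)$, and $U\neq\Def(S)$.
\end{proof}

\section{Metrics and symplectic forms}\label{sec:metrics}

Catanese \cite{Ca09} showed that every minimal surface $S$ of general type has a canonical symplectic form, whose class is $c_1(K_S)$. We include it in the statement of the second theorem.

\begin{theorem}\label{metrics}
Let $n\in\{4,5\}$.
\begin{enumerate}
\item No Riemannian metric on $M_n$ is K\"ahler--Einstein.
\item Every Riemannian metric on $M_n$ satisfies $\int s^2d\mu>32\pi^2K_{S_n}^2$. The Yamabe invariant $Y(M_n)=-16\pi(n-2)$ is not attained.
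\item The canonical symplectic form of $S_n$ is not a K\"ahler form for any complex structure on $M_n$.
\item $M_n$ is homeomorphic to a surface with ample canonical bundle.
\end{enumerate}
\end{theorem}

For (2) we need the following estimate of LeBrun \cite[\S2]{LeB96}.

\begin{theorem}\label{estimate}
Let $M$ underlie a K\"ahler surface with $p_g>0$ and $c_1^2>0$, and let $g$ be any Riemannian metric on $M$. Let $c_1^+$ be the $g$-self-dual part of $c_1$. Then $\int s^2d\mu\geq32\pi^2(c_1^+)^2$. If equality holds, then $g$ has constant scalar curvature and is K\"ahler for a complex structure with the same orientation and the same first Chern class.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{metrics}]
By Theorems \ref{main} and \ref{SW}, every complex structure on $M_n$ has first Chern class $\pm c_1(S_n)\neq0$, and this class has degree zero on some holomorphic curve. So no K\"ahler class is proportional to $c_1(S_n)$. This proves (1) and (3).

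Since $(c_1^+)^2\geq c_1^2$, Theorem \ref{estimate} gives $\int s^2d\mu\geq32\pi^2K_{S_n}^2$. In case of equality, the metric is K\"ahler with constant scalar curvature, and $c_1=c_1^+$. Its Ricci form is then harmonic and self-dual, so the metric is Einstein. This contradicts (1).

The value of $Y(M_n)$ comes from the theorem of LeBrun quoted in the Introduction. A conformal class attaining it would contain a metric of volume $1$ and constant scalar curvature $Y(M_n)$. For that metric $\int s^2d\mu=32\pi^2K_{S_n}^2$, which we have just excluded. This proves (2).

For (4), let $V$ be the del Pezzo surface obtained by blowing up $2n-3$ general points of $\PP^2$, and let $H$ be the pull-back of a line. The class $A=-K_V+(n-4)H$ is ample, with $A^2=m^2$ and $K_V\cdot A=-n$. Let $\pi\colon T\to V$ be the double cover branched along a smooth curve in the very ample system $|4A-2K_V|$. Then $T$ is simply connected, $K_T\sim2\pi^*A$ is ample, and
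\[
K_T^2=8m^2,\qquad\chi(\oo_T)=2+A\cdot(2A-K_V)=2m^2+m+4.
\]
So $T$ and $S_n$ have even indefinite intersection forms of the same rank and signature. They are homeomorphic by Freedman's theorem \cite{Fre}.
\end{proof}

\begin{remark}\label{seven}
The construction of Section \ref{sec:examples} works for every $n\geq4$ prime to $3$, but the numerical characterization does not. The surface $S_7$ has $K\sim10L$, $L^2=2$ and $\chi=57$. The same holds for the double cover of a del Pezzo surface $V$ of degree $1$ branched along a smooth curve in $|-22K_V|$, whose canonical bundle is ample. We do not know whether these two surfaces are diffeomorphic.
\end{remark}

\end{document}
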